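\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mydef}{Definition}
\theoremstyle{definition}
\newtheorem*{myrmk}{Remark}
\title[Almost Primes in Thin Pythagorean Orbits]{A Short Sieve for Almost Primes in Thin Pythagorean Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G\leq SL(2,\Z)$ be finitely generated, without parabolic elements, and of critical exponent near $1$. We give a short proof of Ehrman's bounds $4$, $18$, $26$ for the saturation numbers of the hypotenuse, area and product of coordinates on the associated orbit of Pythagorean triples, and we lower the first bound to $3$. The level of distribution comes from expansion, Cauchy--Schwarz and the divisor bound. The size of the spectral gap plays no role.
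\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The Affine Sieve}
Let $\G\leq SL(2,\Z)$ be finitely generated, and let $\OO=(0,1)\cdot\G$ be the set of its bottom rows. The interesting case is that of a \emph{thin} group, one that is Zariski dense but of infinite index. Let $f$ be a polynomial with integer values on $\OO$. We always assume that $(\OO,f)$ is \emph{primitive}: each $q\geq1$ is coprime to some value of $f$ on $\OO$. The \emph{saturation number} $R_0(\OO,f)$ is the least $R$ for which the $v\in\OO$ such that $f(v)$ has at most $R$ prime factors, counted with multiplicity, are Zariski dense in $\OO$. Its finiteness, in much greater generality, is due to Bourgain, Gamburd and Sarnak \cite{BGS10} and to Salehi Golsefidy and Sarnak \cite{SS13}.

A row $(c,d)$ gives the Pythagorean triple $(x,y,z)=(d^2-c^2,2cd,c^2+d^2)$. We take $f$ to be one of the following forms, listed with their degrees $D$ and sieve dimensions $\kappa$:
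\[
\begin{array}{llll}
\text{hypotenuse:} & z=c^2+d^2, & D=2, & \kappa=1,\\[3pt]
\text{area:} & \frac1{12}xy=\frac16cd(d^2-c^2), & D=4, & \kappa=4,\\[3pt]
\text{product of coordinates:} & \frac1{60}xyz=\frac1{30}cd(d^4-c^4), & D=6, & \kappa=5.
\end{array}
\]
Lists of three numbers below refer to these forms, in this order.

\begin{mydef}
The critical exponent $\delta$ of $\G$ is the infimum of the $s$ for which $\sum_{\g\in\G}\|\g\|^{-2s}$ converges, where $\|\cdot\|$ is the Frobenius norm on $2\times2$ matrices.
\end{mydef}

For thin $\G$ with $\delta$ close to $1$, the work of Kontorovich \cite{K09} and Kontorovich--Oh \cite{KO12} gives $R_0\leq13,40,58$. Bourgain and Kontorovich \cite{BK15} reached $4$ for the hypotenuse, and Hong and Kontorovich \cite{HK15} reached $25$ and $37$ for the other two forms. Ehrman then refined the dispersion method of \cite{BK15}.

\begin{mythm}[Ehrman \cite{E16}]\label{thm:E}
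If $\G$ is thin, has no parabolic elements, and has $\delta>0.984$, $0.9955$, $0.9963$, then $R_0(\OO,f)\leq4,18,26$ respectively.
\end{mythm}

We prove the following, which contains Theorem \ref{thm:E}.

\begin{mythm}\label{thm:main}
Suppose that $\G$ has no parabolic elements. Then
\[
R_0(\OO,f)\leq\begin{cases}
3 & \text{if } f=z \text{ and } \delta>0.8,\\
18 & \text{if } f=\frac1{12}xy \text{ and } \delta>0.99,\\
26 & \text{if } f=\frac1{60}xyz \text{ and } \delta>0.99.
\end{cases}
\]
\end{mythm}

We sieve over products $\g_1g\g_2$, where $\g_1,\g_2$ range over a large ball and $g$ is a short random word. Modulo $q$, the outer factors define two functions on the projective line. By the divisor bound, their squared norms summed over all $q$ up to the cardinality of the ball lose only an arbitrarily small power. Any power saving from the middle factor therefore suffices, and expansion supplies one.

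This replaces the spectral counting, dispersion, Poisson summation and exponential sums of \cite{BK15,E16}. It gives exponent of distribution $\delta/D-\epsilon$. For hypotenuses this approaches $1/2$, against $7/24$ in \cite{BK15} and $5/16$ in \cite{E16}. The gain lets us finish with the linear sieve and the fundamental lemma, in place of the sieves of Greaves and Diamond--Halberstam--Richert.

\begin{myrmk}
Several ingredients are borrowed. Products of balls and Cauchy--Schwarz were brought to this problem in \cite{BK15}, and the projective line in \cite{HK15}. A short equidistributing factor between two long ones appears in \cite{BK17}. Expansion is used to bound incidences between subsets of a projective line by Bourgain \cite{B12} and by Moshchevitin, Murphy and Shkredov \cite{MMS}. Summing coincidences over moduli by counting divisors is the principle of Gallagher's larger sieve \cite{G71}. The weights in \S\ref{sec:end} are Richert's \cite{R69}.
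\end{myrmk}

\begin{myrmk}
In \cite[\S6]{E16} the last two forms are reduced to $x$, $y$, $z$ separately through the identity $1_{q\mid xyz}=1_{q\mid x}+1_{q\mid y}+1_{q\mid z}$ and its analogue for $xy$. These hold for odd primes $q$ but fail for composite $q$, as $(33,56,65)$ and $q=77$ show. We treat each $f$ directly and use no result of \cite{E16}.
\end{myrmk}

\subsection*{Notation}
Throughout, $p$ is prime, $q$ is squarefree, and $\nu(n)$ is the number of prime factors of $n$ with multiplicity. Matrices act on row vectors from the right. Norms and inner products of functions on a finite set use counting measure. Implied constants may depend on $\G$, $f$ and the small parameters $\eta,\epsilon$, but not on $X$, $p$ or $q$.

\section{Background}

We assume from now on that $\G$ has no parabolic elements and that $\delta>1/2$. Then $\G$ is non-elementary, hence Zariski dense in $SL_2$.

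\subsection*{Strong Approximation}
By \cite{MVW84,W84}, the closure of a Zariski dense subgroup of $SL(2,\Z)$ in $SL(2,\widehat\Z)$ is open. So the closure of $\G$ contains the kernel of reduction modulo some integer $B$. We enlarge $B$ to be divisible by all $p\leq p_0$, where $p_0\geq5$ is an absolute constant chosen in \S\ref{sec:main}. By primitivity there is $v_0\in\OO$ with $(f(v_0),B)=1$. Put
\[
\Lambda=\{\g\in\G:\g\equiv I \bmod 30B\},\qquad F=30f\in\Z[c,d].
\]
The group $\Lambda$ has finite index in $\G$, so it is finitely generated and Zariski dense. It is dense in the kernel of reduction modulo $30B$, so it maps onto $SL(2,\Z/q\Z)$ when $(q,B)=1$. For $\g\in\Lambda$ we have $F(v_0\g)\equiv F(v_0) \bmod 30B$, and hence
\begin{equation}\label{eq:coprime}
(f(v_0\g),B)=1.
\end{equation}

\subsection*{Super Approximation}
Fix a finite symmetric generating set $S$ of $\Lambda$ containing $I$. We use the expansion theorem of Bourgain, Gamburd and Sarnak \cite{BGS10}: for a Zariski dense subgroup of $SL(2,\Z)$ with a fixed finite symmetric generating set, the Cayley graphs of its reductions modulo squarefree integers form an expander family. Since $I\in S$, the spectra of the averaging operators also stay away from $-1$.

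For $(q,B)=1$, the group $\Lambda$ acts transitively on $\PP_q=\prod_{p\mid q}\PP(\Z/p\Z)$. For a function $w$ on $\PP_q$, set $Mw(\ell)=|S|^{-1}\sum_{g\in S}w(\ell g)$. Lifting $w$ to the group, we obtain $\lambda\in(0,1)$, independent of $q$, such that
\begin{equation}\label{eq:gap}
\|Mw\|\leq\lambda\|w\|\qquad\text{whenever $w$ has mean zero.}
\end{equation}

\subsection*{Counting in Thin Groups}
Let $\Omega=\{\g\in\Lambda:\|\g\|\leq X\}$. Then $\Omega=\Omega^{-1}$ and $|\Omega|\ll X^4$. Fix a small $\eta>0$. Being of finite index, $\Lambda$ also has exponent $\delta$. Hence
\begin{equation}\label{eq:count}
|\Omega|\geq X^{2\delta-\eta}
\end{equation}
for arbitrarily large $X$, since otherwise its series would converge for all $s>\delta-\eta/2$. We let $X\to\infty$ through such values.

\begin{mylem}\label{lem:free}
A point of $\PP(\mathbb C)$ that is rational or non-real has trivial stabilizer in $\Lambda$. This applies to $v_0$ and to each zero of $F$.
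\end{mylem}

\begin{proof}
Let $\g\in\Lambda\setminus\{I\}$ have trace $\tau$. Then $\tau\equiv2\bmod30$, and $\tau\neq2$ as $\g$ is not parabolic. So $|\tau|>2$, and $\tau^2-4$ is positive and not a square. The eigenvalues of $\g$ are thus distinct real irrationals, and its two eigenlines are real and irrational. The zeros of $F$ are among $0,\infty,\pm1,\pm i$.
\end{proof}

\section{Sieving Preliminaries}

Let $\A=\{a(n)\}$ be a finitely supported non-negative sequence. Given a number $\chi\geq0$ and a multiplicative function $\beta$ with $0\leq\beta(p)<1$, define $r(q)$ by
\[
|\A_q|=\sum_{q\mid n}a(n)=\beta(q)\chi+r(q).
\]
Write $P(Z)=\prod_{p<Z}p$, $V(Z)=\prod_{p<Z}(1-\beta(p))$, and $\mathcal S(\A,Z)=\sum_{(n,P(Z))=1}a(n)$. Suppose that there are constants $K>1$ and $C_0>0$ such that
\begin{equation}\label{eq:dim}
\prod_{w\leq p<w'}(1-\beta(p))^{-1}\leq\min\Bigl\{K,\,1+\frac{C_0}{\log w}\Bigr\}\Bigl(\frac{\log w'}{\log w}\Bigr)^{\kappa}\qquad(2\leq w<w').
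\end{equation}
We quote two textbook estimates.

\begin{myprop}\label{prop:sieve}
With $\mathcal R=\sum_{q\mid P(Z),\,q\leq Z^u}|r(q)|$, we have
\begin{align*}
\mathcal S(\A,Z)&\leq\chi V(Z)\bigl(\Phi^+(u)+o(1)\bigr)+\mathcal R,\\
\mathcal S(\A,Z)&\geq\chi V(Z)\bigl(\Phi^-(u)-o(1)\bigr)-\mathcal R
\end{align*}
as $Z\to\infty$, uniformly in $\A$ and $u$, in each of the following cases.
\begin{enumerate}
\item[(a)] (Linear sieve, \cite[Theorem 11.13 and \S12.1]{FI10}.) Here $\kappa=1$, $\Phi^+(u)=2e^{\g_E}/u$ for $1\leq u\leq3$, and $\Phi^-(u)=2e^{\g_E}\log(u-1)/u$ for $2\leq u\leq4$, where $\g_E$ is Euler's constant.
\item[(b)] (Fundamental lemma, \cite[Lemma 6.8 and Theorem 6.9]{FI10}.) Here $\kappa$ is arbitrary, and $\Phi^\pm(u)=1\pm K^{10}e^{9\kappa-u}$ for $u\geq9\kappa+1$.
\end{enumerate}
\end{myprop}

\subsection*{Setting up the sequence}
Let $\sigma=\max_{g\in S}\|g\|$ and $k=\lfloor\eta\log X/\log\sigma\rfloor$. Choose $\g_1,\g_2\in\Omega$ and $g_1,\dots,g_k\in S$ uniformly and independently, and put
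\[
v=v_0\,\g_1\,g_1\cdots g_k\,\g_2\in\OO,\qquad a(n)=\Pr\bigl(f(v)=n\bigr),\qquad\chi=1.
\]
Since $\|g_1\cdots g_k\|\leq X^\eta$, we have
\begin{equation}\label{eq:size}
|f(v)|\ll X^{D(2+\eta)}.
\end{equation}

\section{Main Term Analysis}\label{sec:main}

For $(q,30)=1$, let $\rho(q)$ be the number of zeros of $F$ in $\PP_q$. It is multiplicative. For $p>5$ the zeros of $F$ modulo $p$ are simple, and
\[
\rho(p)=1+\Bigl(\frac{-1}{p}\Bigr),\qquad4,\qquad5+\Bigl(\frac{-1}{p}\Bigr)
\]
in our three cases. Define $\beta(q)=\rho(q)/|\PP_q|$ if $(q,B)=1$, and $\beta(q)=0$ otherwise. By \eqref{eq:coprime}, $r(q)=0$ when $(q,B)>1$.

Mertens' theorem for the progressions modulo $4$ gives
\begin{equation}\label{eq:mertens}
\sum_{w\leq p<w',\ p>5}\frac{\rho(p)}{p+1}=\kappa\log\frac{\log w'}{\log w}+O\Bigl(\frac1{\log w}\Bigr)
\end{equation}
with an absolute constant. So the product in \eqref{eq:dim} is at most $(1+C_0/\log w)(\log w'/\log w)^\kappa$, with $C_0$ absolute. As $\beta(p)=0$ for $p\leq p_0$, we may replace $w$ by $\max(w,p_0)$ in that product. We now fix $p_0$ so that $1+C_0/\log p_0\leq e^{1/10}$. Then \eqref{eq:dim} holds with $K^{10}=e$. In particular $V(Z)\gg(\log Z)^{-\kappa}$.

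Let $L(v)=\det(v_0,v)$, a linear form whose only zero in $\PP_q$ is $v_0$. For $G\in\{L,F\}$ and $(q,B)=1$, define
\[
w_q^G(\ell)=\frac1{|\Omega|}\,\bigl|\{\g\in\Omega:G(\ell\g)\equiv0\bmod q\}\bigr|\qquad(\ell\in\PP_q).
\]

\begin{mylem}\label{lem:mix}
If $(q,B)=1$, then $|r(q)|\leq\lambda^k\,\|w_q^L\|\,\|w_q^F\|$.
\end{mylem}

\begin{proof}
Since $\Omega=\Omega^{-1}$, the number $w_q^L(\ell)$ is the probability that $v_0\g_1=\ell$ in $\PP_q$. Given this, the probability that $q\mid f(v)$ is $M^kw_q^F(\ell)$. Thus $|\A_q|=\langle w_q^L,M^kw_q^F\rangle$. Each $\g$ permutes $\PP_q$, so $w_q^F$ has mean $\beta(q)$. As $w_q^L$ sums to $1$ and $M$ fixes constants,
\[
r(q)=\bigl\langle w_q^L,\;M^k\bigl(w_q^F-\beta(q)\bigr)\bigr\rangle.
\]
Now use \eqref{eq:gap} and $\|w_q^F-\beta(q)\|\leq\|w_q^F\|$.
\end{proof}

\section{Estimating $\E^2$}

In this section $\sum_q$ runs over the squarefree $q\leq|\Omega|$ coprime to $B$. The total error is $\E=\sum_q|r(q)|$.

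\begin{mythm}\label{thm:level}
There is $\eta'>0$, depending on $\eta$ and $S$, such that $\E\ll X^{-\eta'}$.
\end{mythm}

In view of \eqref{eq:count} and \eqref{eq:size}, this is the exponent $\delta/D-\epsilon$ announced above. It rests on one lemma.

\begin{mylem}\label{lem:norm}
For $G\in\{L,F\}$ and every $\epsilon>0$, we have $\sum_q\|w_q^G\|^2\ll X^\epsilon$.
\end{mylem}

\begin{proof}
Put $G_\g(v)=G(v\g)$, and let $N_q(\g,\g')$ be the number of common zeros of $G_\g$ and $G_{\g'}$ in $\PP_q$. Expanding the square gives
\[
\sum_q\|w_q^G\|^2=\frac1{|\Omega|^2}\sum_{\g,\g'\in\Omega}\ \sum_qN_q(\g,\g').
\]
We always have $N_q(\g,\g')\leq6^{\nu(q)}\ll X^{\epsilon/2}$. Let $\Delta(\g,\g')$ be the resultant of the binary forms $G_\g$ and $G_{\g'}$, an integer of size $X^{O(1)}$. A common zero modulo $p$ forces $p\mid\Delta$, so $N_q(\g,\g')=0$ unless $q\mid\Delta$. If $\Delta\neq0$, the divisor bound leaves $O(X^{\epsilon/2})$ values of $q$. The pairs with $\Delta\neq0$ therefore contribute $O(X^\epsilon)$.

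If $\Delta=0$, the two forms share a zero $\xi\in\PP(\mathbb C)$. Then $\g^{-1}\g'$ carries the zero $\xi\g$ of $G$ to the zero $\xi\g'$ of $G$. There are at most $36$ ordered pairs of zeros of $G$, and by Lemma \ref{lem:free} each allows at most one value of $\g^{-1}\g'$. So at most $36|\Omega|$ pairs $(\g,\g')$ have $\Delta=0$. As there are at most $|\Omega|$ moduli, these pairs contribute $O(X^{\epsilon/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
By Lemma \ref{lem:mix}, Cauchy--Schwarz and Lemma \ref{lem:norm},
\[
\E^2\leq\lambda^{2k}\Bigl(\sum_q\|w_q^L\|^2\Bigr)\Bigl(\sum_q\|w_q^F\|^2\Bigr)\ll\lambda^{2k}X^{2\epsilon}.
\]
The choice of $k$ gives $\lambda^k\ll X^{-2\eta'}$ with $2\eta'=\eta\log(1/\lambda)/\log\sigma$. Take $\epsilon=\eta'$.
\end{proof}

\section{Conclusion}\label{sec:end}

To count prime factors with multiplicity and to obtain Zariski density, we discard two rare events.

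\begin{mylem}\label{lem:rare}
For $p\nmid B$, and for any non-zero polynomial $H(c,d)$,
\[
\Pr\bigl(p^2\mid f(v)\bigr)\ll\frac{1+X^2/p^2}{|\Omega|},\qquad
\Pr\bigl(H(v)=0\bigr)\ll_H\frac X{|\Omega|}.
\]
\end{mylem}

\begin{proof}
Fix $\omega=g_1\cdots g_k\g_2$ and let $\g_1$ vary. The vectors $v_0\g_1$ are primitive and have length $O(X)$. By Lemma \ref{lem:free}, no two of them are proportional.

By Hensel's lemma $F$ has at most $6$ zeros in $\PP(\Z/p^2\Z)$. So $p^2\mid f(v)$ confines $v_0\g_1$ to at most $6$ classes there. Two of our vectors in one class have determinant a non-zero multiple of $p^2$, so the angle between them is $\gg p^2/X^2$. Each class thus contains $O(1+X^2/p^2)$ of them.

For the second bound, $H((c,d)\omega)$ is a non-zero polynomial of the same degree as $H$. It therefore has $O_H(X)$ integer zeros of length $O(X)$, uniformly in $\omega$.
\end{proof}

\begin{myprop}\label{prop:weights}
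Let $1<t<s$. Suppose that Proposition \ref{prop:sieve} supplies $\Phi^+$ on $[s-t,s-1]$ and a value $\Phi^-(s)>0$, and put
\[
W=\frac\kappa{\Phi^-(s)}\int_1^t\Bigl(1-\frac ut\Bigr)\Phi^+(s-u)\,\frac{du}u .
\]
If $R$ is an integer and
\begin{equation}\label{eq:crit}
\delta>\frac s{s+1},\qquad W+\frac{Ds}{\delta t}<R+1,
\end{equation}
then $R_0(\OO,f)\leq R$.
\end{myprop}

\begin{proof}
Put $Q=X^{2\delta-2\eta}\leq|\Omega|$, $Z=Q^{1/s}$ and $Y=Z^t$. Let $\mathcal G$ be the event $(f(v),P(Z))=1$. Theorem \ref{thm:level} gives $\E=o(V(Z))$, so by Proposition \ref{prop:sieve}
\[
\Pr(\mathcal G)\geq\bigl(\Phi^-(s)-o(1)\bigr)V(Z)\gg(\log X)^{-\kappa}.
\]
Write $u_p=\log p/\log Z$, and consider the non-negative weight
\[
h(n)=\sum_{p\mid n,\ Z\leq p<Y}\Bigl(1-\frac{\log p}{\log Y}\Bigr).
\]
For $Z\leq p<Y$, apply the upper bound of Proposition \ref{prop:sieve} to the subsequence $\A_p$ of multiples of $p$, with $\chi=\beta(p)$ and level $Q/p=Z^{s-u_p}$. The remainders are $r(pq)$ with $q\mid P(Z)$ and $pq\leq Q$, and no modulus $pq$ occurs twice. Hence
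\begin{align*}
\mathbb E\bigl[1_{\mathcal G}\,h(f(v))\bigr]
&=\sum_{Z\leq p<Y}\Bigl(1-\frac{u_p}t\Bigr)\mathcal S(\A_p,Z)\\
&\leq V(Z)\sum_{Z\leq p<Y}\beta(p)\Bigl(1-\frac{u_p}t\Bigr)\bigl(\Phi^+(s-u_p)+o(1)\bigr)+\E\\
&=V(Z)\bigl(W\Phi^-(s)+o(1)\bigr),
\end{align*}
by \eqref{eq:mertens} and partial summation. So the mean of $h(f(v))$ given $\mathcal G$ is at most $W+o(1)$. By Markov's inequality, with probability $\gg(\log X)^{-\kappa}$ both $\mathcal G$ holds and $h(f(v))\leq W+\eta$.

Fix a non-zero polynomial $H$. By Lemma \ref{lem:rare} and \eqref{eq:count}, the probability that $H(v)=0$, or that $p^2\mid f(v)$ for some $Z\leq p<Y$, is
\[
\ll_H\frac{X+Y+X^2/Z}{|\Omega|}\leq X^{1-2\delta+\eta}+X^{-\eta}+X^{2-2\delta+\eta-(2\delta-2\eta)/s}.
\]
As $\delta>s/(s+1)$, all three exponents are negative for small $\eta$. So for large $X$ some $v\in\OO$ satisfies $\mathcal G$ and $h(f(v))\leq W+\eta$, and avoids both rare events.

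Let $n=f(v)$, which is non-zero by $\mathcal G$. Consider $h(n)+\log|n|/\log Y$. Each prime factor $p<Y$ of $n$ is at least $Z$ and occurs once, so it contributes exactly $1$. Each prime factor $p\geq Y$ contributes at least its multiplicity. By \eqref{eq:size},
\[
\nu(n)\leq h(n)+\frac{\log|n|}{\log Y}\leq W+\eta+\frac{D(2+\eta)s}{(2\delta-2\eta)t}+o(1).
\]
For small $\eta$ and large $X$ this is less than $R+1$. We have found $v\in\OO$ with $\nu(f(v))\leq R$ and $H(v)\neq0$. Since $H$ was arbitrary, such points are Zariski dense.
\end{proof}

To prove Theorem \ref{thm:main}, it remains to check \eqref{eq:crit} in each case.

\medskip\noindent\textbf{Hypotenuses:} Use Proposition \ref{prop:sieve}(a) with $s=4$ and $t=3$. Then
\[
W=\frac4{\log3}\int_1^3\frac{1-u/3}{u(4-u)}\,du=\frac4{\log3}\Bigl(\frac{\log3}2-\frac{\log3}3\Bigr)=\frac23 .
\]
For $R=3$ the conditions are $\delta>\frac45$ and $\frac23+\frac8{3\delta}<4$. Both hold when $\delta>0.8$.

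\medskip
For the other two forms, use Proposition \ref{prop:sieve}(b) with $t=9\kappa+1$ and $s=2t$. Then $s\leq92$, so $\delta>0.99$ gives $\delta>s/(s+1)$. Since $K^{10}=e$, we have $\Phi^+(s-u)=1+e^{u-t}$ and $\Phi^-(s)=1-e^{-t}$. Moreover
\[
\int_1^t\Bigl(1-\frac ut\Bigr)\frac{du}u=\log t-1+\frac1t,\qquad
\int_1^t\Bigl(1-\frac ut\Bigr)e^{u-t}\,\frac{du}u\leq\frac1t\int_0^\infty ue^{-u}\,du=\frac1t .
\]
Therefore
\[
W\leq\frac{\kappa\,(\log t-1+2/t)}{1-e^{-t}} .
\]

\medskip\noindent\textbf{Areas:} Here $\kappa=4$, $t=37$ and $\log37<3.611$, so $W<10.7$. Also $Ds/(\delta t)=8/\delta<8.1$. The sum is less than $19$, and $R=18$ is admissible.

\medskip\noindent\textbf{Product of Coordinates:} Here $\kappa=5$, $t=46$ and $\log46<3.829$, so $W<14.4$. Also $Ds/(\delta t)=12/\delta<12.2$. The sum is less than $27$, and $R=26$ is admissible.

\medskip
This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:E}. \qed

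\end{document}
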